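# On the size and structure of Tate–Shafarevich groups in a family of twisted constant elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=p^f$ and $r=p^\nu$ be powers of a prime $p>3$, and let $E$ be the elliptic curve $y^2=x^3+t^q-t$ over $\mathbb F_r(t)$. Griffon and Ulmer showed that $\operatorname{Reg}(E)\,|\text{Ш}(E)|=r^{(1+o(1))q/6}$ for fixed $r$. We prove that $|\text{Ш}(E)|$ alone has this size. Moreover $p$, $q$ and $r$ may all vary, provided that $q$ and $\operatorname{lcm}(\nu,f)$ tend to infinity, and the second condition cannot be dropped. The estimates extend to the Jacobians of the curves $y^b+x^a=t^q-t$, with no hypothesis on the rank. For $E$ we also determine the abelian group $\text{Ш}(E)$ and the number $\operatorname{Reg}(E)$ for all $p,q,r$, and we deduce that our error terms are optimal.

## 1. Introduction

Let $p>3$ be a prime, let $q=p^f$ and $r=p^\nu$, and let $E$ be the elliptic curve
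$$E:\quad y^2=x^3+t^q-t$$
over $K=\mathbb F_r(t)$. Its exponential differential height is $H(E)=r^{\lceil q/6\rceil}$. Griffon and Ulmer [GU, Thm. 11.1] proved that the Brauer–Siegel ratio
$$\operatorname{BS}(E)=\frac{\log(\operatorname{Reg}(E)\,|\text{Ш}(E)|)}{\log H(E)}$$
of Hindry and Pacheco [HP] tends to $1$ when $r$ is fixed and $q\to\infty$. For $p\equiv1\pmod 6$ the rank is zero, so this is a statement about $\text{Ш}(E)$. For $p\equiv-1\pmod 6$ the rank is unbounded, and their theorem does not say which factor is large.

Our main result (Theorem 6.1) separates the two factors and is uniform in all the parameters. With $N=\operatorname{lcm}(\nu,f)$, it gives
$$\log\big(\operatorname{Reg}(E)\,|\text{Ш}(E)|\big)=\Big\lfloor \frac q6\Big\rfloor\log r+O\Big(q\log r\,\frac{\log 2N}{N}\Big),\qquad \log\operatorname{Reg}(E)=O\Big(q\log r\,\frac{\sqrt f}{N}\Big),$$
with absolute constants. Hence
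$$|\text{Ш}(E)|=H(E)^{1+o(1)}\quad\text{whenever } q\to\infty \text{ and } N\to\infty .$$
Both error terms are attained (Theorem 8.1). The range is also optimal: for no fixed pair $(\nu,f)$ does $\operatorname{BS}(E)$ tend to $1$ as $p\to\infty$ (Theorem 8.2). We also determine $\operatorname{Reg}(E)$ and the group structure of $\text{Ш}(E)$ exactly, for every $p,q,r$ (Theorem 7.1).

Arpin, Griffon, Taylor and Triantafillou [AGTT] extended the Griffon–Ulmer theorem, still for fixed $r$, to the Jacobians $J$ of $y^b+x^a=t^q-t$. They obtained $|\text{Ш}(J)|=H(J)^{1+o(1)}$ under hypotheses that force the rank to vanish. The large Tate–Shafarevich groups of [GW] also occur in rank zero. We prove Theorem 6.1 for all these Jacobians, which removes the hypotheses of [AGTT].

Our $p$-adic method comes from Shioda [Sh], Dummigan [D1, D2] and Ulmer [U1, U2]. In particular, Ulmer [U1] computed discriminants and Tate–Shafarevich groups for the Legendre curve from words attached to Frobenius orbits and from their heights. For odd $f$, the curve $E$ is geometrically equivalent to the curve $y^2=x^3+t^{q+1}+1$ of [Sh]. The use of linear forms in logarithms is taken from [GU]. To separate the factors, we show that the word of a typical orbit behaves like a random walk of length about $f$, so that its height is of order $\sqrt f$.

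Section 2 recalls the $L$-function and the BSD formula, and Section 3 estimates the special value. Section 4 describes the Mordell–Weil group through two auxiliary curves. Section 5 bounds heights of orbits, and Section 6 proves the main theorem. Sections 7 and 8 return to $E$ and give the exact formulas and the optimality statements.

The table collects the results on $E$. In it $\rho$ is the rank, and $c>0$ depends only on $p$ and the parity of $f$.

| | $p\equiv1 \bmod 6$ | $p\equiv-1 \bmod 6$ |
|---|---|---|
| order of $\text{Ш}(E)$ as $q,N\to\infty$ | $H(E)^{1+o(1)}$ (Thm. 6.1) | $H(E)^{1+o(1)}$ (Thm. 6.1) |
| prime-to-$p$ part of $\text{Ш}(E)$ | explicit (Thm. 7.1) | explicit, killed by $6$ (Thm. 7.1) |
| $p$-part of $\text{Ш}(E)$ | trivial [GU] | explicit (Thm. 7.1) |
| $\operatorname{Reg}(E)$ | $1$ [GU] | explicit, and $p^{(c+o(1))\rho\sqrt f}$ (Thms. 7.1, 8.1) |
| optimality | of the range (Thm. 8.2) | of the error terms (Thm. 8.1) |

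## 2. First results

### 2.1. Definitions and notation

Fix coprime integers $a,b>1$, and put $n=ab$ and $g=(a-1)(b-1)/2$. Let $p\nmid n$ be a prime, and keep the notation $q=p^f$, $r=p^\nu$, $N=\operatorname{lcm}(\nu,f)$ and $K=\mathbb F_r(t)$. Let $J$ be the Jacobian over $K$ of $y^b+x^a=t^q-t$, and let $\rho$ be the rank of $J(K)$. The curve $E$ is the case $(a,b)=(3,2)$. Regulators are computed with the Néron–Tate pairing divided by $\log r$.

**Constants implied by $O$ and $\ll$ depend only on $a$ and $b$.** We write $\{x\}$ for the fractional part of $x$, and $\operatorname{ord}$ for the $p$-adic valuation with $\operatorname{ord}p=1$. For a finite abelian group $G$ we put $\operatorname{rk}_{p^d}G=\dim_{\mathbb F_p}p^{d-1}G/p^dG$. These numbers determine the $p$-part of $G$.

### 2.2. The BSD formula

By [AGTT, Thm. 1.1 and §2], the group $\text{Ш}(J)$ is finite, all Tamagawa numbers are $1$, and $L(J,T)$ vanishes to order $\rho$ at $T=1/r$. The value $L^*(J)$ of $L(J,T)/(1-rT)^\rho$ at that point satisfies
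$$\operatorname{Reg}(J)\,|\text{Ш}(J)|=L^*(J)\,H(J)\,r^{-g}\,|J(K)_{\rm tors}|^2. \tag{2.1}$$
Moreover $\log_rH(J)=\delta_{a,b}\,q+O(1)$ for a constant $\delta_{a,b}>0$. For $E$, the right side of (2.1) is $L^*(E)\,r^{\lfloor q/6\rfloor}$ [GU, §8].

### 2.3. The $L$-function

Let $\mathbf t$ be a Teichmüller character of $\overline{\mathbb F}_p^\times$, and let $\psi$ be a non-trivial additive character of $\mathbb F_p$. For a finite extension $\mathbb F/\mathbb F_p$, put $\psi_\alpha(x)=\psi(\operatorname{Tr}\alpha x)$, and put $\chi_{\mathbb F,k}^i=\mathbf t^{\,i|\mathbb F^\times|/k}$ whenever the exponent is an integer. For $\chi\neq1$ and $\alpha\ne0$, let
$$G_{\mathbb F}(\chi,\psi_\alpha)=-\sum_{x\in\mathbb F^\times}\chi(x)\psi_\alpha(x).$$
We use the following standard facts [BEW].

- The sum has absolute value $|\mathbb F|^{1/2}$ and equals $\chi(\alpha)^{-1}G_{\mathbb F}(\chi,\psi_1)$.
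- One has $G_{\mathbb F}(\chi^p,\psi_1)=G_{\mathbb F}(\chi,\psi_1)$.
- If $\chi^n=1$, the $n$-th power of the sum lies in $\mathbb Z[\mu_n]$.
- (Hasse–Davenport) Passing to an extension of degree $k$ raises the sum to the $k$-th power.

Let $I$ be the set of classes in $\mathbb Z/n$ divisible by neither $a$ nor $b$. Let $O$ be the set of orbits of $(i,\alpha)\mapsto(ri,\alpha^{1/r})$ on $S=I\times\mathbb F_q^\times$. For $(i,\alpha)\in o\in O$ and $\mathbb F=\mathbb F_{r^{|o|}}$, set
$$\theta(o)=G_{\mathbb F}(\chi^i_{\mathbb F,a},\psi_\alpha)\,G_{\mathbb F}(\chi^i_{\mathbb F,b},\psi_\alpha)/|\mathbb F| .$$
Then $L(J,T)=\prod_o(1-\theta(o)(rT)^{|o|})$ by [GU, Thm. 4.1] and [AGTT, §4]. Therefore
$$L^*(J)=\prod_{\theta(o)=1}|o|\prod_{\theta(o)\ne1}(1-\theta(o)). \tag{2.2}$$

**2.4. Lemma.** *Every orbit satisfies $|o|\le nN/\nu\le nf$, and $\rho\le|O|\ll q\nu/N$.*

*Proof.* The size of the orbit through $(i,\alpha)$ lies between $[\mathbb F_r(\alpha):\mathbb F_r]$ and $n$ times this degree. The degree is at most $N/\nu$, with equality if $\alpha$ generates $\mathbb F_q$ over $\mathbb F_p$. The number of other $\alpha$ is at most $2\sqrt q\ll q/f\le q\nu/N$. ∎

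## 3. Archimedean size of $L^*(J)$

**3.1. Theorem.** *One has $|\log L^*(J)|\ll q\log r\cdot\log(2N)/N$.*

In [GU] the Baker–Wüstholz theorem is applied in $\mathbb Q(\mu_{6p})$, whose degree grows with $p$. We first take $n$-th powers, so that the field is fixed.

**3.2. Lemma.** *Let $z\neq1$ satisfy $z^n=\beta^k$, where $1\le k\ll N$ and $\beta\in\mathbb Q(\mu_n)$ has absolute value $1$ and logarithmic height $\ll\log p$. Then $\big|\log|1-z|\big|\ll\log p\,\log 2N$.*

*Proof.* We have $|1-z|\le2$, and the case $z^n=1$ is trivial. Otherwise, for a suitable even integer $k'$ with $|k'|\le k+1$,
$$n|1-z|\ge|1-\beta^k|\ge\tfrac2\pi\,|k\log\beta+k'\log(-1)|>0 .$$
By [BW], the logarithm of the absolute value of this non-zero linear form is at least $-c_n\max(\operatorname{ht}\beta,1)\log\max(k,|k'|,3)$, where $c_n$ depends only on $n$. ∎

*Proof of Theorem 3.1.* Let $(i,\alpha)\in o$, and let $c\le n$ be the size of the orbit of $i$ under multiplication by $p$. By §2.3, $\theta(o)^n=\beta^{\nu|o|/c}$, where $\beta\in\mathbb Q(\mu_n)$ is the $n$-th power of $p^{-c}$ times a product of two Gauss sums over $\mathbb F_{p^c}$. All conjugates of $\beta$ have absolute value $1$, and $p^{cn}\beta$ is an algebraic integer. So Lemma 3.2 applies to every $\theta(o)\ne1$. By Lemma 2.4, the product (2.2) has $\ll q\nu/N$ factors, and each contributes $O(\log p\log 2N)$ to $\log L^*(J)$. ∎

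## 4. Auxiliary curves

### 4.1. The Mordell–Weil lattice

Consider the smooth projective curves over $\mathbb F_p$
$$X:\ y^b+x^a=1,\qquad C:\ u^n=t^q-t,$$
with Jacobians $A$ and $B$. Put $D=n(q-1)$. The group $\mu_D$ acts on $C$ by $(t,u)\mapsto(\zeta^nt,\zeta u)$, and $\mathbb F_q$ acts by translating $t$. Both fix the unique point $\infty$ at infinity. We let $\mu_n$ act on $X$ by $(x,y)\mapsto(\zeta^{-b}x,\zeta^{-a}y)$.

The substitution $(x,y)\mapsto(x/u^b,y/u^a)$ identifies $J(\overline{\mathbb F}_p(t))$ with the group of $\mu_n$-equivariant morphisms $C\to A$. Evaluation at $\infty$ splits this group as $A^{\mu_n}\oplus\overline\Lambda$, where
$$\overline\Lambda=\operatorname{Hom}_{\overline{\mathbb F}_p}(B,A)^{\mu_n}.$$
The group $A^{\mu_n}$ is killed by $n$, because $X/\mu_n\cong\mathbb P^1$. Thus $|J(K)_{\rm tors}|\ll1$, and $J(K)$ modulo torsion is $\Lambda=\overline\Lambda{}^{\Gamma}$, where $\Gamma=\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_r)$.

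We give $\overline\Lambda$ the integral positive definite form $\operatorname{Tr}(\phi\,\phi'^\dagger)$, where $\dagger$ is the adjoint for the principal polarizations. This is the height pairing over the function field of $C$ [Mi]. That field has degree $n$ over $K$, so
$$\operatorname{Reg}(J)=n^{-\rho}\operatorname{disc}\Lambda. \tag{4.1}$$

### 4.2. Crystalline cohomology

Write $H^1$ for crystalline cohomology over $\mathbb Z_p$. The diagonalizable group schemes $\mu_n$ and $\mu_D$ decompose it into eigenlines (see [Ka] and [GU, §10]):
$$H^1(X)=\bigoplus_{i\in I}\mathbb Z_p\mathbf e_i,\qquad H^1(C)=\bigoplus_{j\in\mathbb Z/D,\ n\nmid j}\mathbb Z_p\mathbf f_j,\qquad F\mathbf e_i=c_i\mathbf e_{pi},\quad F\mathbf f_j=d_j\mathbf f_{pj}.$$
We have $FV=p$, and the kernel of $F$ modulo $p$ is the space of regular differentials. So $\operatorname{ord}c_i$ and $\operatorname{ord}d_j$ equal $1$ if the corresponding character occurs in that space, and $0$ otherwise. By duality, exactly one of two opposite characters occurs.

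On $C$, a basis of regular differentials is given by the $t^{k-1}dt/u^l$ with $0<l<n$ and $0<k<ql/n$. Such a differential has character $j=nk-l$. Hence
$$\operatorname{ord}d_j=1\iff\{j/D\}<\{-j/n\}. \tag{4.2}$$

Let $\Sigma$ be the set of $j\in\mathbb Z/D$ whose class modulo $n$ lies in $I$. For $j\in\Sigma$, write $c_j=c_{j\bmod n}$ and put
$$s(j)=\operatorname{ord}(d_j/c_j)\in\{0,\pm1\}.$$
Note that $s(-j)=-s(j)$.

Let $W=W(\mathbb F)$ for a finite field $\mathbb F$, with Frobenius $\sigma$. A $\mu_n$-equivariant linear map $H^1(X)\otimes W\to H^1(C)\otimes W$ has the form $\mathbf e_i\mapsto\sum_{j\equiv i}x_j\mathbf f_j$ with $x\in W^\Sigma$. It commutes with $F$ and $V$ if and only if
$$c_jx_{pj}=d_j\,\sigma x_j\quad\text{and}\quad (p/d_j)\,x_{pj}=(p/c_j)\,\sigma x_j\qquad(j\in\Sigma).$$
Define $\Phi_{\mathbb F}:W^\Sigma\to W^\Sigma$ by
$$\Phi_{\mathbb F}(x)_j=p^{\max(0,-s(j))}\big(x_{pj}-(d_j/c_j)\,\sigma x_j\big).$$
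Both equations are multiples of $\Phi_{\mathbb F}(x)_j=0$, and at least one is a unit multiple. So they are together equivalent to $\Phi_{\mathbb F}(x)=0$, over $W$ and also modulo any power of $p$. Tate's theorem at $p$ [WM] now gives
$$\operatorname{Hom}_{\mathbb F}(B,A)^{\mu_n}\otimes\mathbb Z_p=\ker\Phi_{\mathbb F}. \tag{4.3}$$

### 4.3. Orbits

Let $m(j)$ be the size of the orbit of $j\in\Sigma$ under multiplication by $p$, and let $M$ be the order of $p$ modulo $D$. Since $q\equiv1\pmod{q-1}$, the order of $q$ modulo $D$ is at most $n$. Thus $M\le nf$.

Call $j$ *long* if $f\mid m(j)$, and *short* otherwise. If $\gcd(m(j),f)=f'$, then $p^{f'}-1$ kills $nj$. So there are only $O(\sqrt q)$ short $j$.

Put $h_k(j)=\sum_{l<k}s(p^lj)$. Call $j$ *balanced* if $h_{m(j)}(j)=0$. The *height* of a balanced $j$ is
$$h(j)=\max_kh_k(j)-\min_kh_k(j)\le M .$$
It depends only on the orbit of $j$, and $h(-j)=h(j)$. For unbalanced $j$ we put $h(j)=0$. Finally let
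$$\Delta=\sum_{\omega}\gcd(\nu,|\omega|)\,h(\omega)=\nu\sum_{j\in\Sigma}\frac{h(j)}{\operatorname{lcm}(\nu,m(j))}, \tag{4.4}$$
where $\omega$ runs over the orbits of $p$ on $\Sigma$.

## 5. Heights of orbits

**5.1. Proposition.** *One has $\sum_{j\in\Sigma}h(j)\ll q\sqrt f$ and $\Delta\ll q\nu\sqrt f/N$.*

We prove this at the end of the section, after comparing the orbits with a Markov chain.

### 5.2. A Markov chain

Let $P\in\{p,-p\}$. For $y\in\mathbb R/\mathbb Z$ put $\xi_k(y)=\lfloor n\{P^ky\}\rfloor$. Then
$$\xi_{k+1}\equiv P\xi_k+\epsilon_k\pmod n,\qquad \epsilon_k=\lfloor P\{nP^ky\}\rfloor .$$
Suppose that $y$ is uniformly distributed. Then the digits $\epsilon_k$ are independent of each other and of $\xi_0$, and each is uniform on $p$ consecutive integers. So $(\xi_k(y))$ is a stationary Markov chain on $\mathbb Z/n$ with uniform marginals.

**5.3. Lemma.** *Let $j$ be chosen uniformly among the $q-1$ elements of $\mathbb Z/D$ in a given class modulo $n$. It can be coupled with a uniform $y\in\mathbb R/\mathbb Z$ so that*
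$$\mathbf P\big(\xi_k(y)\ne\xi_k(j/D)\big)\le np^k/(q-1).$$
*In particular, the expected number of $k<f$ at which the two sequences differ is at most $n$.*

*Proof.* The arcs $[j/D,\ j/D+1/(q-1))$ partition the circle. Choose $y$ uniformly in the arc of $j$. The function $\xi_k$ is constant on that arc unless the arc contains one of its $np^k$ discontinuities. ∎

*Proof of Proposition 5.1.* Put $s^\circ(j)=\operatorname{ord}d_j-\{-j/n\}$ and $h_k^\circ(j)=\sum_{l<k}s^\circ(p^lj)$. The difference $s(p^lj)-s^\circ(p^lj)$ is bounded and periodic in $l$, and its period is at most $n$ and divides $M$. For balanced $j$ we have $h_M(j)=0$, and therefore
$$h_k(j)=h_k^\circ(j)-\frac kM\,h_M^\circ(j)+O(1).$$
Cutting $[0,M]$ into intervals of length $f$, we obtain
$$h(j)\ll1+\sum_{0\le i<n}\ \max_{k\le f}|h_k^\circ(q^ij)| .$$
So it suffices to show that $\max_{k\le f}|h_k^\circ(j)|$ has mean $O(\sqrt f)$ on each class modulo $n$.

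Fix such a class and take $P=p$. Let $b_k=n\{-p^kj/n\}$, and let $g_k(\xi)=\mathbf 1_{\xi<b_k}-b_k/n$. This function has mean zero, and $s^\circ(p^kj)=g_k(\xi_k(j/D))$ by (4.2). By Lemma 5.3 we may replace $j/D$ by a uniform $y$ at the cost of $O(1)$.

We use Gordin's martingale approximation. Given $\xi_k$, the class $\xi_{k+l}$ is $p^l\xi_k$ plus a uniform element of $\{0,\dots,p^l-1\}$. Its law is thus within $O(p^{-l})$ of uniform, and
$$R_k=\sum_{l\ge k}\mathbf E\big(g_l(\xi_l)\mid\xi_k\big)=O(1).$$
The sequence $\sum_{l<k}g_l(\xi_l)+R_k$ is a martingale with bounded increments. Doob's $L^2$ inequality gives the first assertion.

In (4.4), the long $j$ have $\operatorname{lcm}(\nu,m(j))\ge N$. The short $j$ contribute $O(f\sqrt q)$, and $f\sqrt q\ll q/f\le q\nu/N$. The second assertion follows. ∎

## 6. The regulator and the Brauer–Siegel ratio

**6.1. Theorem.** *For all primes $p\nmid ab$ and all powers $q=p^f$ and $r=p^\nu$,*
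$$\log\big(\operatorname{Reg}(J)\,|\text{Ш}(J)|\big)=\log\frac{H(J)}{r^g}+O\Big(q\log r\,\frac{\log2N}N\Big), \tag{6.1}$$
$$|\log\operatorname{Reg}(J)|\ll q\log r\,\frac{\sqrt f}N . \tag{6.2}$$
*Consequently $|\text{Ш}(J)|=H(J)^{1+o(1)}$ along every sequence of triples $(p,q,r)$ with $q\to\infty$ and $N\to\infty$. This includes the case where $r$ is fixed and $q\to\infty$.*

To prove (6.2) we bound the exponent of the discriminant group of $\Lambda$, one prime at a time.

**6.2. Lemma.** *Let $L$ be a $\mathbb Z_\ell$-lattice with an integral non-degenerate symmetric form, and suppose that $c$ kills $L^\vee/L$. Let $\Pi$ be the orthogonal projector onto a non-degenerate subspace $V$, and suppose that $c'\Pi(L)\subset L$. Then $cc'$ kills the discriminant group of $L\cap V$.*

*Proof.* Let $x\in V$ lie in the dual of $L\cap V$. For $y\in L$ we have $(c'x,y)=(x,c'\Pi y)\in\mathbb Z_\ell$. So $c'x\in L^\vee$, and $cc'x\in L\cap V$. ∎

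If $V$ is the space of invariants of a finite group of isometries, we may take $c'$ to be the order of the group.

**6.3. Proposition.** *The group $\Gamma$ acts on $\overline\Lambda$ through a quotient of order $w\ll f$. There is a positive integer $\mathfrak d$ with $\log\mathfrak d\ll\log p$ which kills the discriminant group of $\overline\Lambda\otimes\mathbb Z_\ell$ for every $\ell\neq p$.*

*Proof.* First let $q=p$, and write $C_1$ and $\overline\Lambda_1$ for the curve and the lattice in this case. The trace form on $L=\operatorname{Hom}(T_\ell B,T_\ell A)$ is unimodular, and Frobenius acts on $L$ as a semisimple isometry.

Let $c$ be the order of $p$ modulo $n$. Over $\mathbb F_{p^c}$, the Frobenius eigenvalues of $X$ are Jacobi sums, which lie in $\mathbb Z[\mu_n]$. Those of $C_1$ are Gauss sums $G(\chi,\psi_\alpha)$ with $\chi^n=1$ [Ka]. Their $n$-th powers lie in $\mathbb Z[\mu_n]$ and do not depend on $\alpha$.

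Put $w_0=2n^2c$, and let $\Psi$ be the action of the $p^{w_0}$-Frobenius on $L$. It has at most $n^2$ distinct eigenvalues $z$. Each has absolute value $1$, and $p^{w_0}z$ is an algebraic integer. Each is also a $2n$-th power in $\mathbb Q(\mu_n)$, so none is a root of unity other than $1$.

By Tate's theorem, all geometric homomorphisms $B\to A$ are therefore defined over $\mathbb F_{p^{w_0}}$, and they span $L^{\Psi=1}$ over $\mathbb Z_\ell$. The orthogonal projector onto this subspace is $Q(\Psi)/Q(1)$, where
$$Q(T)=\prod_{z\ne1}p^{w_0}(T-z)\in\mathbb Z[T].$$
This polynomial is independent of $\ell$, and $0<|Q(1)|\le(2p^{w_0})^{n^2}$. Apply Lemma 6.2 to this projector and then to $\mu_n$. It shows that $\mathfrak d=n|Q(1)|$ works for $\overline\Lambda_1$.

Now let $q$ be arbitrary. The group $\mathbb F_q$ has no non-zero invariants on $\overline\Lambda$, because $C/\mathbb F_q\cong\mathbb P^1$. Hence $\overline\Lambda[1/p]$ is the orthogonal sum of the $\overline\Lambda{}^V[1/p]$, where $V$ runs over the subgroups of index $p$ in $\mathbb F_q$.

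For $\zeta\in\mu_D$, consider the $\mu_n$-equivariant morphism
$$C\to C_1,\qquad (t,u)\mapsto\Big(\sum_{k<f}(\zeta^nt)^{p^k},\ \zeta u\Big).$$
It is the quotient by $V=\{\alpha:\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}(\zeta^n\alpha)=0\}$, and every $V$ arises in this way. Composition with it identifies $\overline\Lambda_1$ with $\overline\Lambda{}^V$ and multiplies the form by $q/p$. So the same $\mathfrak d$ works for $\overline\Lambda$. All elements of $\overline\Lambda$ are defined over $\mathbb F_{p^{Mw_0}}$, whence $w\le Mw_0\ll f$. ∎

**6.4. Proposition.** *One has $\operatorname{ord}(\operatorname{disc}\Lambda)\le\Delta+\rho\operatorname{ord}w$.*

*Proof.* Choose a finite field $\mathbb F\supset\mathbb F_r(\mu_D)$ over which $\overline\Lambda$ is defined, and let $W=W(\mathbb F)$. By (4.3), $\overline\Lambda\otimes\mathbb Z_p=\bigoplus_\omega\overline\Lambda_\omega$, where $\overline\Lambda_\omega$ consists of the solutions supported on the orbit $\omega$.

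Suppose that $\overline\Lambda_\omega\ne0$, and pick $x\in\overline\Lambda_\omega$ not divisible by $p$. The equations give $\operatorname{ord}x_{p^kj}=\operatorname{ord}x_j+h_k(j)$. So $\omega$ is balanced, and the valuations of the $x_j$ have minimum $0$ and maximum $h(\omega)$. The valuations of any other non-zero solution exceed these by a constant $\ge0$. The $W$-span of $\overline\Lambda_\omega$ is stable under $\mu_D$, so it equals $\bigoplus_{j\in\omega}x_jW$.

By Poincaré duality, the trace form on $W^\Sigma$ is $\sum_j u_jx_jx'_{-j}$ with units $u_j$. The map $\overline\Lambda\otimes W\to W^\Sigma$ respects the forms, so it is injective, and $\overline\Lambda_{-\omega}\neq0$. Pick $x'\in\overline\Lambda_{-\omega}$ not divisible by $p$.

Since $s(-j)=-s(j)$, the sum $\operatorname{ord}x_j+\operatorname{ord}x'_{-j}$ is constant on $\omega$. Where $\operatorname{ord}x_j$ is maximal, $\operatorname{ord}x'_{-j}$ is minimal, so the constant is $h(\omega)$. Thus $\overline\Lambda_\omega+\overline\Lambda_{-\omega}$ is an orthogonal summand whose discriminant group is killed by $p^{h(\omega)}$. By Lemma 6.2, $p^{h(\omega)}w$ kills the discriminant group of its $\Gamma$-invariants.

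It remains to see that $\overline\Lambda{}_\omega^\Gamma$ has rank at most $\gcd(\nu,|\omega|)$. An element of it is determined by one coordinate $x_j\in W(\mathbb F_r)$, and that coordinate satisfies
$$x_j=\eta_\omega\,\sigma^{|\omega|}x_j,\qquad \eta_\omega=\prod_{j'\in\omega}d_{j'}/c_{j'}. \tag{6.3}$$
The ratio of two non-zero solutions is fixed by $\sigma^{|\omega|}$, which gives the bound. ∎

*Proof of Theorem 6.1.* Formula (6.1) follows from (2.1) and Theorem 3.1, since $|J(K)_{\rm tors}|\ll1\ll q\nu/N$. By Lemma 6.2 and Propositions 6.3 and 6.4,
$$0\le\log\operatorname{disc}\Lambda\le\Delta\log p+\rho\log(\mathfrak dw).$$
Here $\log(\mathfrak dw)\ll\log p+\log f\ll\sqrt f\log p$. Now (4.1), Lemma 2.4 and Proposition 5.1 give (6.2). The last assertion holds because $\sqrt f/N\le N^{-1/2}$ and $\log_rH(J)=\delta_{a,b}q+O(1)$. ∎

## 7. Algebraic analysis of $\text{Ш}(E)$

From now on $J=E$. Thus $n=6$, $I=\{\pm1\}$, and $\Sigma$ is the set of classes modulo $D=6(q-1)$ that are prime to $6$. The differential $dx/y$ on $X$ has character $1$. So (4.2) gives
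$$s(j)=\begin{cases}+1&\text{if } j\equiv-1\ (\mathrm{mod}\ 6)\text{ and }\{j/D\}<1/6,\\ -1&\text{if } j\equiv1\ (\mathrm{mod}\ 6)\text{ and }\{j/D\}>5/6,\\ 0&\text{otherwise.}\end{cases}$$
Exactly $\lfloor q/6\rfloor$ elements $j$ have $s(j)=1$.

When $p\equiv-1\pmod6$, every $j$ is balanced (§7.3). In that case, for $s(j)=1$, let $\operatorname{ex}(j)$ be the largest value taken by $h_1(j),h_2(j),\dots$ before the first return to $0$. We call it the height of the *excursion* starting at $j$.

We call the triple $(p,q,r)$ *exceptional* if $p\equiv5\pmod{12}$, $f$ is odd and $4\nmid\nu$.

**7.1. Theorem.**

1. *Let $\operatorname{mult}(\theta)=\#\{o\in O:\theta(o)=\theta\}$, and let $\mathcal O_\theta$ be the ring of integers of $\mathbb Q(\theta)$. The prime-to-$p$ part of $\text{Ш}(E)$ is isomorphic to*
$$\bigoplus_{\theta}\big(\mathcal O_\theta[1/p]/(1-\theta)\big)^{\operatorname{mult}(\theta)},$$
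*where $\theta$ runs over the values $\theta(o)\ne1$ up to Galois conjugacy. If $p\equiv1\pmod 6$, this is all of $\text{Ш}(E)$. If $p\equiv-1\pmod6$, it is $(\mathbb Z/2)^{\operatorname{mult}(-1)}\times(\mathbb Z/3)^{\operatorname{mult}(\zeta_3)}$.*

2. *Let $p\equiv-1\pmod6$. Let $\mathcal R$ be empty in the exceptional case, and otherwise let it be the set of orbits of multiplication by $r$ on $\Sigma$. Then $\rho=|\mathcal R|$, and for all $d\geq1$,*
$$\operatorname{rk}_{p^d}\text{Ш}(E)=\nu\cdot\#\{j: s(j)=1,\ \operatorname{ex}(j)=d\}-\#\{R\in\mathcal R: h(R)\ge d\}.$$

3. *With the notation of (2),*
$$\operatorname{Reg}(E)=\prod_{R\in\mathcal R}p^{h(R)}\prod_{\theta(o)=1}|o| .$$

The proof occupies the rest of the section.

### 7.2. The prime-to-$p$ part

We first make $\theta(o)$ explicit. Let $(i,\alpha)\in o$ and $\mathbb F=\mathbb F_{r^{|o|}}$. If $p\equiv1\pmod6$, then §2.3 gives
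$$\theta(o)=\chi_{\mathbb F,6}(\alpha)^i\,\gamma_i^{\nu|o|},\qquad\gamma_i=G_{\mathbb F_p}(\chi_{\mathbb F_p,2},\psi_1)\,G_{\mathbb F_p}(\chi^i_{\mathbb F_p,3},\psi_1)/p . \tag{7.1}$$
Write $4p=x_p^2+27y_p^2$ with positive integers $x_p,y_p$, and put $\varpi=(x_p+3\sqrt{-3}\,y_p)/2$. The cube of a cubic Gauss sum over $\mathbb F_p$ is $\pm p\varpi$ or $\pm p\overline\varpi$ [BEW]. Hence $\gamma_1^6$ and $\gamma_{-1}^6$ are, in some order,
$$\beta=(-1)^{(p-1)/2}\,\varpi/\overline\varpi \tag{7.2}$$
and its conjugate. The number $\beta$ is not a root of unity.

If $\chi$ is a character of $\mathbb F_{p^2}^\times$ of order $k>1$ dividing $p+1$, Stickelberger's evaluation [BEW] reads
$$G_{\mathbb F_{p^2}}(\chi,\psi_1)=-(-1)^{(p+1)/k}p . \tag{7.3}$$
So for $p\equiv-1\pmod6$,
$$\theta(o)=(-1)^{(p+1)\nu|o|/4}\,\chi_{\mathbb F,6}(\alpha)^i\in\mu_6 . \tag{7.4}$$

In both cases $\mathbb Q(\theta(o))$ contains $\mu_3$ unless $\theta(o)=\pm1$. The group $\operatorname{Gal}(\mathbb Q(\mu_{3p})/\mathbb Q)=\{\pm1\}\times\mathbb F_p^\times$ acts on $S$ by multiplication and permutes the $\theta(o)$ accordingly. So $\operatorname{mult}$ is constant on conjugacy classes.

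*Proof of Theorem 7.1(1).* Let $\ell\ne p$, and let $\mathcal E$ be the minimal elliptic surface of $E$. Since $\text{Ш}(E)\cong\operatorname{Br}(\mathcal E)$ is finite, the Kummer sequence identifies $\text{Ш}(E)[\ell^\infty]$ with the torsion of $H^3(\mathcal E,\mathbb Z_\ell(1))$.

The geometric Picard group of $\mathcal E$ is torsion-free. Hence the geometric $H^3$ vanishes and the geometric $H^2$ is torsion-free. The singular fibres are of type II, except possibly one of type II\* [GU, §2.2]. So the zero section and the fibre components span a unimodular lattice with trivial Galois action. Let $\mathcal H$ be its orthogonal complement in $H^2(\overline{\mathcal E},\mathbb Z_\ell(1))$. The Hochschild–Serre spectral sequence gives
$$\text{Ш}(E)[\ell^\infty]\cong T:=\big(\mathcal H/(\operatorname{Fr}-1)\mathcal H\big)_{\rm tors}.$$

The group $\mu_3\times\mathbb F_q$ acts on $\mathcal H$ through the coordinates $x$ and $t$. By [GU, §6.3 and proof of Thm. 7.4], it splits $\mathcal H\otimes\overline{\mathbb Q}_\ell$ into eigenlines indexed by $S$. Frobenius permutes these lines as in §2.3, and $\operatorname{Fr}^{|o|}$ acts by $\theta(o)$ on those indexed by $o$.

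Let $T'$ be the $\ell$-part of the group in the statement. Let $\mathcal O$ and $\mathcal O_0$ be the rings of integers of $\mathbb Q_\ell(\mu_{3p})$ and $\mathbb Q_\ell(\mu_p)$, and put
$$\mathcal V=\bigoplus_{\theta(o)\ne1}\mathcal O/(1-\theta(o)).$$

If $\ell\neq3$, the decomposition into lines holds over $\mathcal O$, so $T\otimes\mathcal O\cong\mathcal V$. Each $\mathbb Q(\theta)$ is unramified at $\ell$, so also $T'\otimes\mathcal O\cong\mathcal V$. Hence $T\cong T'$.

If $\ell=3$, we still have $\mathcal H\otimes\mathcal O_0=\bigoplus_{\alpha\ne0}\mathcal H_\alpha$. The action of $\mu_3$ makes each $\mathcal H_\alpha$ a free $\mathcal O$-module of rank one. Let $k=[\mathbb F_r(\alpha):\mathbb F_r]$. The Frobenius orbit of $\alpha$ contributes the torsion of $\mathcal H_\alpha/(\operatorname{Fr}^k-1)$ to $T\otimes\mathcal O_0$. There are two cases.

- If $r^k\equiv1\pmod3$, then $\operatorname{Fr}^k$ is $\mathcal O$-linear. Two orbits $o$ lie over $\alpha$, and their values $\theta(o)$ are conjugate over $\mathcal O_0$. The contribution is the torsion of $\mathcal O/(1-\theta(o))$ for either of them.
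- If $r^k\equiv-1\pmod3$, one orbit $o$ lies over $\alpha$, and $\alpha$ is a cube. So $\theta(o)=\pm1$ by (7.4), and $\operatorname{Fr}^{4k}=1$ on $\mathcal H_\alpha$. There is no contribution to $T\otimes\mathcal O_0$ or to $\mathcal V$.

Thus $(T\otimes\mathcal O_0)^2\cong\mathcal V$ as groups. For $\theta\ne\pm1$, the extension $\mathbb Q(\theta)/\mathbb Q(\mu_3)$ is unramified at $3$. So $\mathcal O_\theta\otimes\mathcal O_0$ is a product of copies of $\mathcal O$, one for each embedding over $\mathbb Q(\mu_3)$. This gives $(T'\otimes\mathcal O_0)^2\cong\mathcal V$, and again $T\cong T'$.

For $p\equiv1\pmod 6$, the $p$-part of $\text{Ш}(E)$ is trivial by [GU, Cor. 9.2(1)]. For $p\equiv-1\pmod 6$, the last assertion follows from (7.4), because $1-\zeta_6$ is a unit. ∎

### 7.3. Orbits for $p\equiv-1\pmod6$

We assume $p\equiv-1\pmod6$ until the end of Section 7, and we take $P=-p$ in §5.2. Let $j\equiv-1\pmod6$ and write $\xi_k=\xi_k(j/D)$. Since $-p\equiv1\pmod 6$ and $s$ is odd,
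$$s(p^kj)=(-1)^k\,\mathbf 1_{\xi_k=0}.$$
Put $Z_i(k)=\sum_{l<k}(-1)^l\mathbf 1_{\xi_l=i}$ for $0\le i\le5$, so that $h_k(j)=Z_0(k)$. We have $qj=j-D/6$ in $\mathbb Z/D$, and $6j/D$ is not an integer. This has the following consequences.

If $f$ is odd, multiplication by $q$ has orbits of size $2$ on $\Sigma$, and $\xi_{k+f}\equiv-\xi_k$. Thus $M=2f$ and $h_{f+k}=h_f-h_k$, so
$$h(j)=\max_{0\le k\le f}|2Z_0(k)-Z_0(f)| . \tag{7.5}$$

If $f$ is even, multiplication by $q$ has orbits of size $6$, and $\xi_{k+f}\equiv\xi_k-1$. Thus $M=6f$ and
$$h_{if+k}(j)=\sum_{i'<i}Z_{i'}(f)+Z_i(k)\qquad(0\le i\le5,\ 0\le k\le f). \tag{7.6}$$

In both cases $h_M(j)=0$, so all elements of $\Sigma$ are balanced. Also $m(j)/\gcd(m(j),f)=M/f$. Hence long elements have $m(j)=M$. Every $m(j)$ is even, and $4\mid m(j)$ exactly when $f$ is even.

**7.4. Lemma.** *If $\omega$ has size $m$, the constant in (6.3) is $\eta_\omega=(-1)^{(p+1)m/4}$.*

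*Proof.* The curve $X/\mathbb F_p$ is supersingular, so $F^2=-p$ on $H^1(X)$ and $\prod_{j\in\omega}c_j=(-p)^{m/2}$.

The product of the $d_j$ is the eigenvalue of $F^m$ on $\mathbf f_j$. The curve $C$ is the $\mu_D$-cover $u^D=z(z-1)^{q-1}$ of the line with coordinate $z=t^{q-1}$. By Weil's formula (see [Ka]), the eigenvalue is
$$-\sum_{z\in\mathbb F_{p^m}}\chi(z)\,\chi^{q-1}(z-1),$$
where $\chi$ is a character whose order is that of $j$ in $\mathbb Z/D$. The character $\chi^{q-1}$ has order $6$, and it is trivial on $-1$ because $12\mid p^m-1$. So the sum is the Jacobi sum
$$G(\chi,\psi_1)\,G(\chi^{q-1},\psi_1)/G(\chi^q,\psi_1)=G(\chi^{q-1},\psi_1).$$
By (7.3) and Hasse–Davenport, it equals $(-1)^{(p+1)m/12}(-p)^{m/2}$. ∎

### 7.5. The $p$-part

Let $W=W(\mathbb F_r)$ and $\Phi=\Phi_{\mathbb F_r}$. By [U2, Props. 6.2 and 6.4], as applied to $E$ in [GU, §10.2], the group $\text{Ш}(E)[p^k]$ is the $\mu_6$-invariant part of
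$$\frac{\operatorname{Hom}_{F,V}\big(H^1(X)_W/p^k,\ H^1(C)_W/p^k\big)}{\operatorname{Hom}_{F,V}\big(H^1(X)_W,\ H^1(C)_W\big)/p^k}.$$
(If $\mu_6\not\subset\mathbb F_r$, one applies this over $\mathbb F_{r^2}$ and takes Galois invariants, which is harmless since $p$ is odd.) By §4.2, this invariant part is $\ker(\Phi\bmod p^k)$ modulo the image of $\ker\Phi$. That quotient is $(\operatorname{coker}\Phi)[p^k]$. Therefore
$$\text{Ш}(E)[p^\infty]\cong(\operatorname{coker}\Phi)_{\rm tors}. \tag{7.7}$$

The next lemma computes such cokernels. It takes the place of the reduction of bidiagonal matrices in [U1, §2].

**7.6. Lemma.** *Let $(h_k)$ be an $m$-periodic sequence of integers with $|h_{k+1}-h_k|\le1$, and let $h=\max h_k-\min h_k$. Let $n_d$ be the number of upward steps in a period whose excursion has height $d$. Let $\tau$ be a $\mathbb Z_p$-linear automorphism of $W$ with $W/(\tau-1)W\cong\mathbb Z_p^{\rho_0}$. Let $Q$ be the cokernel of*
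$$\partial:\bigoplus_{k=0}^{m-1}p^{-h_k}W\to\bigoplus_{k=0}^{m-1}p^{-\max(h_k,h_{k+1})}W,\qquad(y_k)\mapsto(y_{k+1}-y_k),$$
*where $y_m=\tau y_0$. Then $Q$ has rank $\rho_0$. Moreover $\operatorname{rk}_{p^d}Q_{\rm tors}$ equals $\nu n_d-\rho_0$ for $1\le d\le h$, and equals $0$ for $d>h$.*

*Proof.* Index the source by the vertices of a polygon and the target by its edges. If $m>1$ and $h_k=h_{k+1}$, contracting that edge removes an acyclic complex $W\to W$. This changes neither $Q$ nor the $n_d$. In particular $Q\cong W/(\tau-1)W$ when $h=0$.

Suppose that $h>0$ and that no edge is flat. There are then $n_1$ local maxima. Lower each of them by $1$, and let $Q'$ be the cokernel for the new sequence. The new complex is a subcomplex of the old one, and the quotient is a sum of $n_1$ injections $W/p\to(W/p)^2$. So there is an exact sequence
$$0\to Q'\to Q\to(W/p)^{n_1}\to0 .$$

The relation at the upper endpoint of an edge carries the summand of that edge into the summand of the other edge at the same vertex. Climbing in this way, we see that $Q$ is generated by one edge summand for each local maximum. Hence $\dim Q/pQ\le\nu n_1$, which forces $Q'=pQ$.

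The lowering removes the excursions of height $1$. It decreases the height of every other excursion, and also $h$, by $1$. By induction, $\dim p^{d-1}Q/p^dQ=\nu n_d$ for $d\le h$, and $p^hQ\cong\mathbb Z_p^{\rho_0}$. The lemma follows. ∎

*Proof of Theorem 7.1(2) and (3).* The map $\Phi$ is a direct sum over the orbits $\omega$. Fix $j\in\omega$, let $m=|\omega|$, and substitute
$$x_{p^kj}=\Big(\prod_{l<k}d_{p^lj}/c_{p^lj}\Big)\sigma^k(y_k)\qquad(0\le k\le m).$$
Then $y_k$ ranges over $p^{-h_k(j)}W$, and $y_m=\tau y_0$ with $\tau=\eta_\omega\sigma^{-m}$. The component $\Phi(x)_{p^kj}$ is $\sigma^{k+1}(y_{k+1}-y_k)$ times a scalar of valuation $\max(h_k,h_{k+1})$. So the $\omega$-part of $\Phi$ is isomorphic to $\partial$.

The map $\sigma^m$ permutes a normal basis of $W$ in $e=\gcd(\nu,m)$ cycles of length $\nu/e$. Hence
$$W/(\tau-1)W\cong\big(\mathbb Z_p/(\eta_\omega^{\nu/e}-1)\big)^{e}.$$
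By Lemma 7.4, $\eta_\omega^{\nu/e}=(-1)^{(p+1)\operatorname{lcm}(\nu,m)/4}$. By §7.3 this equals $-1$ exactly in the exceptional case. In either case Lemma 7.6 applies, with $\rho_0$ equal to the number of $R\in\mathcal R$ contained in $\omega$. Summing over $\omega$ and using (4.3) and (7.7) proves (2).

Summing (2) over $d$ gives
$$\operatorname{ord}|\text{Ш}(E)|=\nu\lfloor q/6\rfloor-\sum_{R\in\mathcal R}h(R).$$
By (1), the prime-to-$p$ part of $\text{Ш}(E)$ has order $\prod_{\theta(o)\ne1}(1-\theta(o))$. Now (3) follows from (2.1) and (2.2). ∎

**7.7. Remarks.** (1) If $q=p$ and $\mathbb F_r$ is large enough that $\rho=2(p-1)$, the theorem gives $\operatorname{Reg}(E)=p^{(p-5)/3}$. This is the determinant found by Shioda [Sh].

(2) The counterpart of (7.4) in §8.4 of the arXiv version of [GU] lacks the quadratic character of $\alpha$. This affects the rank when $f$ is even. By Theorem 7.1(2), $\rho=2(q-1)$ if and only if $6(q-1)\mid r-1$ and $8\mid(p+1)\nu$. We have not used the affected statements.

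## 8. Optimality

We first show that both error terms in Theorem 6.1 are attained. Let $\mathsf B_0,\dots,\mathsf B_5$ be standard Brownian motions on $[0,1]$ with pairwise correlation $-1/5$. Their sum is zero, so running through them one after another traces a closed path. Let $\kappa_{\rm even}>0$ be the expected difference between the maximum and the minimum of that path. We do not know a closed form for it. Put $\kappa_{\rm odd}=(\pi/2)^{3/2}$.

**8.1. Theorem.** *Fix $p\equiv-1\pmod6$ and put $\lambda=\frac{5(p+1)}{6(p-1)}$. Let $f\to\infty$.*

1. *For each fixed $d\ge1$, uniformly in $r$,*
$$\operatorname{rk}_{p^d}\text{Ш}(E)\sim\frac{\nu q}6\cdot\frac{\lambda}{(\lambda+d-1)(\lambda+d)} .$$

2. *Outside the exceptional case, uniformly in $r$,*
$$\rho\sim\frac{2q\nu}{\operatorname{lcm}(\nu,M)}\qquad\text{and}\qquad\log_p\operatorname{Reg}(E)\sim\kappa\,\rho\sqrt{\lambda f/6}.$$
*Here $(M,\kappa)$ is $(2f,\kappa_{\rm odd})$ for odd $f$ and $(6f,\kappa_{\rm even})$ for even $f$.*

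3. *Outside the exceptional case, and for fixed $r$, one has $\log L^*(E)\sim\rho\log f$.*

Since $\operatorname{lcm}(\nu,M)$ lies between $N$ and $6N$, part (2) shows that (6.2) is sharp, and part (3) shows that (6.1) is sharp. The second theorem shows that the condition $N\to\infty$ is needed.

**8.2. Theorem.** *Let $p\equiv1\pmod6$, let $\beta$ be as in (7.2), and put $N'=\operatorname{lcm}(\nu,6f)/6$. Then*
$$\log|\text{Ш}(E)|=\frac{q-1}6\log r+\frac{(q-1)\nu}{3N'}\log|1-\beta^{N'}|+O(\sqrt q\,\log p\,\log2N),$$
*with no error term if $f=1$. There is an absolute constant $\delta_0>0$ such that, for every fixed $\nu$ and $f$,*
$$\liminf_{p\to\infty}\operatorname{BS}(E)\le1-\delta_0/N' .$$

### 8.3. Proof of Theorem 8.1

Consider the stationary chain of §5.2 with $n=6$ and $P=-p$, and define $Z_i(k)$ from it as in §7.3. The digit $\epsilon_k$ takes each non-zero class modulo $6$ in $(p+1)/6$ ways, and the zero class in one way fewer. Let $U_k\in\mathbb R^6$ have coordinates $(-1)^k(\mathbf 1_{\xi_k=i}-1/6)$. Then $\mathbf E(U_{k+1}\mid\xi_k)=U_k/p$. Therefore
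$$Y_k=\sum_{l\le k}U_l+\frac{U_k}{p-1}$$
is a martingale, and its $i$-th coordinate is $Z_i(k)+O(1)$.

*Part (1).* Condition on $\xi_0=0$, and stop at the first $k$ with $Z_0(k+1)\in\{0,d\}$. This time is almost surely finite, because the pattern $0,1,0,1,\dots$ of length $2d$ eventually occurs starting at an even time.

At the stopping time, the $0$-th coordinate of $Y_k-Y_0$ equals $d-1$ if level $d$ is reached, and $-\lambda$ otherwise. The stopped coordinate is bounded, so by optional stopping level $d$ is reached with probability $\lambda/(\lambda+d-1)$.

By Lemma 5.3, the law of any fixed initial segment of $(\xi_k(j/D))$ converges to that of the chain. Hence
$$\#\{j:s(j)=1,\ \operatorname{ex}(j)\ge d\}\sim\frac q6\cdot\frac\lambda{\lambda+d-1}.$$
Take differences in $d$ and apply Theorem 7.1(2). The term subtracted there is at most $\rho\ll q\nu/f$. This proves (1).

*Part (2).* The increments $(pU_{k+1}-U_k)/(p-1)$ of $Y$ are bounded. Their covariance matrix is $\frac{p+1}{p-1}$ times that of $U_0$, which has diagonal entries $5/36$ and off-diagonal entries $-1/36$. Their conditional covariances are functions of $\xi_k$, so the averages of these converge by the ergodic theorem.

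The martingale functional central limit theorem [EK, Ch. 7, Thm. 1.4] now shows that the process $f^{-1/2}\big(Z_i(\lfloor ft\rfloor)\big)_i$ converges in law to $\sqrt{\lambda/6}\,(\mathsf B_i(t))_i$. By Doob's inequality its supremum norm is bounded in $L^2$. So the expectations of Lipschitz functionals converge as well.

By (7.5) and (7.6), $h(j)$ is such a functional. By Lemma 5.3, replacing $j/D$ by a uniform point changes its mean by $O(1)$. Since $h(-j)=h(j)$, the mean of $h$ on $\Sigma$ is asymptotic to $\kappa\sqrt{\lambda f/6}$. Here $\kappa=\kappa_{\rm even}$ for even $f$, while for odd $f$,
$$\kappa=\mathbf E\,\mathsf R,\qquad \mathsf R=\max_{0\le t\le1}|2\mathsf B_0(t)-\mathsf B_0(1)| .$$

The law of $\mathsf R$ is known from the Hodges–Ajne test in statistics, and we recall its derivation. Given $\mathsf B_0(1)=-2z$, we have $\mathsf R<x$ exactly when $z+\mathsf B_0$ stays in $(-x/2,x/2)$. Let $k_x$ be the time-one transition density of Brownian motion killed on leaving that interval. Its expansion in Dirichlet eigenfunctions gives
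$$\mathbf P(\mathsf R<x)=2\int_{-x/2}^{x/2}k_x(z,-z)\,dz=2\sum_{l\ge1}(-1)^{l-1}e^{-\pi^2l^2/(2x^2)}.$$
By Poisson summation,
$$\mathbf P(\mathsf R\ge x)=x\sqrt{2/\pi}\,\sum_{l\in\mathbb Z}e^{-(2l+1)^2x^2/2}.$$
Integrating over $x>0$ yields $\mathbf E\,\mathsf R=\sqrt{2/\pi}\cdot\pi^2/4=\kappa_{\rm odd}$.

Outside the exceptional case, Theorem 7.1 gives
$$\rho=\nu\sum_{j\in\Sigma}\frac1{\operatorname{lcm}(\nu,m(j))},\qquad \log_p\operatorname{Reg}(E)=\Delta+O(\rho\log2f).$$
In this sum and in (4.4), all long $j$ have the same weight $\nu/\operatorname{lcm}(\nu,M)\ge1/(6f)$. The short $j$ contribute $O(f\sqrt q)$. This proves (2).

*Part (3).* By (2.2) and (7.4), $\log L^*(E)=\sum_{\theta(o)=1}\log|o|+O(|O|)$. By (2) and Lemma 2.4, $|O|\ll\rho$. All but $O(\sqrt q)$ orbits have $f/\nu\le|o|\le6f$, and (3) follows. ∎

### 8.4. Proof of Theorem 8.2

Since $\beta$ is not a root of unity, no $\theta(o)$ equals $1$. So $\rho=0$, and
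$$\log|\text{Ш}(E)|=\frac{q-1}6\log r+\sum_{(i,\alpha)\in S}\frac1{|o|}\log|1-\theta(o)|,$$
where $o$ is the orbit of $(i,\alpha)$. If $\alpha$ generates $\mathbb F_q$, then by (7.1) the summand is
$$\frac\nu N\log\big|1-\chi_{\mathbb F_q,6}(\alpha)^{iN/f}\gamma_i^N\big| .$$
By Lemma 3.2, using this expression for the remaining $\alpha$ as well costs $O(\sqrt q\log p\log2N)$. There are no remaining $\alpha$ if $f=1$.

The character $\chi_{\mathbb F_q,6}$ takes each value in $\mu_6$ exactly $(q-1)/6$ times. With $e=\gcd(6,N/f)=N/N'$, we have
$$\prod_{\zeta\in\mu_6}\big(1-\zeta^{N/f}\gamma_i^N\big)=\big(1-\gamma_i^{6N'}\big)^{e}.$$
Summing over $i=\pm1$ gives the first assertion.

For fixed $\nu$ and $f$ it follows that, as $p\to\infty$ with $p\equiv 1\pmod 6$,
$$\operatorname{BS}(E)=1+\frac{2\log|1-\beta^{N'}|}{N'\log p}+o(1).$$
We now use Kubilius's theorem on primes in narrow sectors [Ku]; see [Co] and [HKL] for sharper results of this kind. It provides a constant $\delta_0>0$ and infinitely many $\varpi\in\mathbb Z[\mu_3]$ of prime norm with
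$$\varpi\equiv1\pmod{12}\qquad\text{and}\qquad|\arg\varpi|\le|\varpi|^{-\delta_0}.$$
The norm $p$ of such an element is $1$ modulo $12$. Up to sign and conjugation, $\varpi$ is the element of §7.2. Hence $|1-\beta^{N'}|\le2N'p^{-\delta_0/2}$, and the second assertion follows. ∎

**8.5. Example.** For $q=r=p$, Theorem 8.2 gives
$$|\text{Ш}(E)|=\begin{cases}(27y_p^2)^{(p-1)/6}&\text{if }p\equiv1\pmod{12},\\ x_p^{(p-1)/3}&\text{if }p\equiv7\pmod{12}.\end{cases}$$
Since $4\cdot331=1+27\cdot7^2$, the curve $y^2=x^3+t^{331}-t$ over $\mathbb F_{331}(t)$ has trivial Mordell–Weil and Tate–Shafarevich groups, although its height is $331^{56}$.

The ground field varies in Theorem 8.2. So that theorem does not settle the question, raised in [HP], of small Brauer–Siegel ratios over a fixed field.
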